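\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathcal{Z}}
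\newcommand{\n}{\mathfrak{n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ma}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Normal complements and low rank components]{Normal complements and low rank components:\\ a negative answer for finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1970s Dennis asked whether a finite group $G$ has a normal complement in the group $V(\Z G)$ of normalised units of its integral group ring. Roggenkamp and Scott found non-nilpotent counterexamples, which left the problem open for nilpotent groups. We settle it in the negative. For every prime $p$ we give a $p$-group of derived length $3$ without a normal complement, and for odd $p$ this derived length is the least possible. For $p\geq 5$, a Sylow $p$-subgroup of the symmetric group of degree $n$ has a normal complement exactly when $n<p^3$. We also construct counterexamples whose nilpotency class is bounded independently of $p$.

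The proof separates the Wedderburn--Artin components of low rank from the others, on which the congruence kernel is central. This reduces the problem to finite rings. There we show that a $p$-group with an abelian maximal subgroup can only be a quotient of the adjoint group of a finite nilpotent ring if its class is at most $3$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A basic question about a finite group $G$ is how it can be recovered from its integral group ring. The group $G$ sits inside the group $V(\Z G)$ of units of augmentation $1$, and one would like to find it back as a quotient. The best outcome is a decomposition
\[
V(\Z G)=N\rtimes G .
\]
Such an $N$ is called a \emph{normal complement} of $G$. Giving $N$ amounts to giving a \emph{retraction}, that is, a homomorphism $V(\Z G)\to G$ which is the identity on $G$. If $N$ is torsion-free, then every finite subgroup of $V(\Z G)$ embeds in $G$, and in particular $\Z G$ determines $G$. Dennis \cite{Dennis} asked whether a normal complement always exists, and whether it is torsion-free.

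There are several positive results. The abelian case follows from Higman's work \cite{Higman}. Adjoint groups of finite radical rings, also called circle groups, have a normal complement, and so do groups with an abelian subgroup of index $2$, see Sandling \cite{Sandling} and Passman--Smith \cite{PS}. Cliff, Sehgal and Weiss \cite{CSW} constructed a torsion-free normal complement whenever $G$ has an abelian normal subgroup $A$ such that $G/A$ is abelian and either has odd order or has exponent dividing $4$ or $6$. On the other hand, Roggenkamp and Scott \cite{RS83} showed that certain metabelian Frobenius groups have no normal complement. Their examples are not nilpotent, and the following problem remained. We refer to \cite{Sehgal} for an account of the subject.

\begin{problem*}[Normal complement problem for nilpotent groups]
Does every finite nilpotent group $G$ have a (torsion-free) normal complement in $V(\Z G)$?
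\end{problem*}

There was some reason to hope for a positive answer. For $p$-groups, the consequences of a torsion-free complement mentioned above are theorems of Roggenkamp--Scott \cite{RS87} and Weiss \cite{Weiss}. Over the field $\F_2$ there are counterexamples of order $16$, due to Ivory \cite{Ivory}, but these groups do have a normal complement over $\Z$. As far as we know, no nilpotent counterexample over $\Z$ was known, for any prime.\smallskip

We approach the problem one simple component at a time, following Corveleyn, Janssens and Temmerman \cite{CJT}. Write
\begin{equation}\label{eq:WA}
\Q G=\prod_e \Q Ge,\qquad \Q Ge\cong \Ma_{n_e}(\Delta_e),
\end{equation}
where $e$ runs over the primitive central idempotents and each $\Delta_e$ is a division algebra.

\begin{definition}\label{def:low}
The idempotent $e$, or the component $\Q Ge$, is called \emph{low} if $n_e\leq 2$.
\end{definition}

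The guiding idea of \cite{CJT} is that the low components are the ones responsible for the wild quotients of the unit group. For instance, it is shown in \cite[Section 6.2]{CJT} that a single exceptional matrix component, such as $\Ma_2(\Q)$, puts a free profinite group of countable rank inside the congruence kernel of $\Z G$. We use this idea in the opposite direction. On the units which the low components do not see, every homomorphism to a finite group is governed by congruence conditions, up to a central error. We then design groups for which these units already obstruct a retraction.

The paper has two aims. \emph{The first} is to answer the problem above. \emph{The second}, on which the first depends, is to restrict the finite groups that occur as quotients of adjoint groups. The next three subsections describe the results.

\subsection{Nilpotent groups without a normal complement}

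Our first counterexamples are wreath products.

\begin{maintheorem}[Theorem \ref{thm:wreath}]\label{main:wreath}
Let $p$ be a prime and $H$ a finite $p$-group of nilpotency class at least $5$ with an abelian subgroup of index $p$. Let $q\geq 5$ be a power of $p$, with $q\geq 16$ if $p=2$. Then $G=H\wr C_q$ has no normal complement in $V(\Z G)$.
\end{maintheorem}

For every $p$ one may take the group $H=\big(\Z[\zeta_p]/(1-\zeta_p)^5\big)\rtimes\langle\zeta_p\rangle$ of order $p^6$. For $p=2$ this gives $G=D_{64}\wr C_{16}$. All groups in Theorem \ref{main:wreath} have derived length $3$, and by \cite{CSW} this cannot be lowered when $p$ is odd. For a classical family the two results together give a complete answer.

\begin{maincorollary}[Corollary \ref{cor:sylow}]
Let $p\geq5$ and let $G$ be a Sylow $p$-subgroup of $\Sym(n)$. Then $G$ has a normal complement in $V(\Z G)$ if and only if $n<p^3$.
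\end{maincorollary}

The class of these groups grows with $p$. One might therefore still hope for a positive answer when the class is small compared with $p$, or when the exponent is $p$. Our second construction excludes both.

\begin{maintheorem}[Theorem \ref{thm:bounded}]\label{main:bounded}
There is an integer $N$ such that, for every prime $p$, the group $\GL_N(\F_p)$ contains a $p$-group $G$ with no normal complement in $V(\Z G)$. In particular $G$ has class less than $N$, and it has exponent $p$ if $p\geq N$.
\end{maintheorem}

\begin{remark*}
For a non-zero commutative ring $R$, a retraction $V(RG)\to G$ can be composed with $V(\Z G)\to V(RG)$. Hence the groups in Theorems \ref{main:wreath} and \ref{main:bounded} have no normal complement over any such ring.
\end{remark*}

\subsection{Quotients of adjoint groups}

The \emph{adjoint group} of a nilpotent ring $\n$ is the multiplicative group $1+\n$. Every finite $p$-group $H$ is a subgroup of the adjoint group of a finite nilpotent ring, for example of $V(\F_pH)$. Quotients turn out to be much more restricted.

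\begin{maintheorem}[Theorem \ref{thm:adjoint}]\label{main:adjoint}
Let $H$ be a finite $p$-group with an abelian subgroup of index $p$. If $H$ is a quotient of the adjoint group of a finite nilpotent ring, then $H$ has class at most $3$.
\end{maintheorem}

The bound is attained for every odd $p$. The main step is a multiplicative version of a lemma of Herstein on Lie ideals \cite[Chapter 1]{Herstein}.

\subsection{From integral to $p$-adic units}

Theorem \ref{main:adjoint} applies to $V(\Z_pH)$, but not directly to $V(\Z H)$. Indeed, for $p\geq5$ the group $C_p\wr C_p$ has no normal complement over $\Z_p$ by Theorem \ref{main:adjoint}, although it has one over $\Z$ by \cite{CSW}. The reduced norm prevents us from approximating arbitrary $p$-adic units by integral ones. We get around this by placing $H$ in a group $G$ in which it commutes with several of its conjugates. The reduced norm of a unit of $\Z_pH$ can then be cancelled in a second copy of $H$, in the way that $a\mapsto\operatorname{diag}(a,a^{-1})$ cancels a determinant. For wreath products the result reads as follows.

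\begin{maintheorem}[Theorem \ref{thm:transfer} \& Lemma \ref{lem:wreathframe}]
Let $H$ be a non-abelian finite $p$-group, let $q$ be as in Theorem \ref{main:wreath}, and put $G=H\wr C_q$. If $G$ has a normal complement in $V(\Z G)$, then the projection $H\to H/\ZZ(H)$ extends to a homomorphism $V(\Z_pH)\to H/\ZZ(H)$.
\end{maintheorem}

The idea of testing a retraction on congruence quotients goes back to Roggenkamp and Scott \cite{RS83}. The deep results that we use are strong approximation and the centrality of the congruence kernel of $\SL_n$ for $n\geq3$. Both are stated in Section \ref{sec:background}.

\medskip
\noindent\emph{Conventions and notations.}
\begin{itemize}
\item Rings are associative and ideals are two-sided. Computations with a nilpotent ring $\n$ take place in the unital ring $\Z\oplus\n$.
\item $\Z_\ell$ is the ring of $\ell$-adic integers and $\zeta_p$ is a primitive $p$-th root of unity.
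\item For $R=\Z$ or $\Z_\ell$, we write $\SL_1(RG)$ for the group of units of $RG$ with reduced norm $1$ in every component.
\item $\ZZ(H)$ is the centre of $H$, and $[a,b]=aba^{-1}b^{-1}$.
\item $C_n$ and $D_n$ are the cyclic and the dihedral group of order $n$, and $H\wr C_q=H^q\rtimes C_q$.
\end{itemize}

\section{Quotients of adjoint groups with an abelian maximal subgroup}\label{sec:adjoint}

This section is elementary and provides the obstruction on which all our examples rest.

\begin{theorem}\label{thm:adjoint}
Let $\n$ be a finite nilpotent ring and $\rho\colon 1+\n\to H$ an epimorphism onto a $p$-group. If $H$ has an abelian subgroup of index $p$, then $H$ has class at most $3$.
\end{theorem}

It will be applied in the following form.

\begin{corollary}\label{cor:padic}
Let $H$ be a finite $p$-group of class at least $5$ with an abelian subgroup of index $p$. Then $H/\ZZ(H)$ is not a quotient of $V(\Z_pH)$.
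\end{corollary}

\begin{example}
Let $p$ be odd and let $M=\F_p[a,b]/(a^2,b^2)$, viewed as a vector space. Make $\n=\F_px\oplus M$ into a ring by declaring that $x^2=0$, that $M\cdot M=0$, and that $x$ acts on $M$ as $a$ from the left and as $b$ from the right. Then $1+M$ is abelian of index $p$ in $1+\n$, and conjugation by $1+x$ acts on $M$ as $(1+a)(1-b)$. Since $\big((1+a)(1-b)-1\big)^2=-2ab\neq0$, the group $1+\n$ has class $3$. So Theorem \ref{thm:adjoint} is sharp.
\end{example}

\subsection{Centralisers come from subrings}

Herstein observed that, for a Lie ideal $U$ of a ring $R$, the set of all $x$ with $xy-yx\in U$ for every $y\in R$ is a subring \cite[Chapter 1]{Herstein}. In the next lemma the difference $xy-yx$ is replaced by the quotient of $1+xy$ and $1+yx$. The identities in its proof are of the kind satisfied by the Dennis--Stein symbols of algebraic $K$-theory.

\begin{lemma}\label{lem:subring}
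Let $\n$ be a nilpotent ring, $\rho\colon1+\n\to H$ a group homomorphism, and $M$ an ideal of $\n$ such that $\rho(1+M)$ is abelian. Then
\[
T(M):=\{x\in\Z\oplus\n\mid \rho(1+xm)=\rho(1+mx)\text{ for all }m\in M\}
\]
is a subring of $\Z\oplus\n$ containing $1$. An element $x\in\n$ lies in $T(M)$ if and only if $\rho(1+x)$ centralises $\rho(1+M)$.
\end{lemma}

\begin{proof}
Clearly $\Z\subseteq T(M)$. Let $x,y\in T(M)$ and $m\in M$. As $ym$ and $mx$ lie in $M$,
\[
\rho(1+xym)=\rho(1+ymx)=\rho(1+mxy),
\]
and so $xy\in T(M)$. Next put $m'=m(1+xm)^{-1}=(1+mx)^{-1}m\in M$. Then
\begin{align*}
1+(x+y)m&=(1+ym')(1+xm),\\
1+m(x+y)&=(1+mx)(1+m'y).
\end{align*}
The four factors on the right lie in $1+M$, so their images commute. Moreover $\rho(1+xm)=\rho(1+mx)$ and $\rho(1+ym')=\rho(1+m'y)$. Hence $x+y\in T(M)$, and $T(M)$ is a subring.

Finally let $x\in\n$ and $u=1+x$. By the first part, $x\in T(M)$ if and only if $u\in T(M)$. We have $1+um=u(1+mu)u^{-1}$, and $mu$ runs through $M$ when $m$ does. Thus $u\in T(M)$ if and only if $\rho(u)$ centralises $\rho(1+M)$.
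\end{proof}

The next lemma uses the same relations to produce central elements.

\begin{lemma}\label{lem:central}
Let $\n$ be a nilpotent ring, $\rho\colon1+\n\to H$ an epimorphism, and $J$ an ideal of $\n$ such that $\rho(1+J)$ is abelian. Then the following hold.
\begin{enumerate}
\item\label{it:square} $\rho(1+J^2)\leq\ZZ(H)$.
\item\label{it:sandwich} If $x\in\n$ and $x^2\in J$, then $\rho(1+x)$ commutes with $\rho(1+a)$ for all $a\in xJx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:subring} gives $J\subseteq T(J)$, that is,
\begin{equation}\label{eq:swap}
\rho(1+ab)=\rho(1+ba)\qquad\text{for all }a,b\in J.
\end{equation}

Let $a,b\in J$ and $u\in1+\n$. Applying \eqref{eq:swap} to $ua$ and $bu^{-1}$, we find
\[
\rho\big(u(1+ab)u^{-1}\big)=\rho(1+ba)=\rho(1+ab).
\]
So $\rho(1+ab)$ is central. For $z\in J^2$ we have $1+z+ab=(1+z)\big(1+((1+z)^{-1}a)b\big)$. By induction on the number of summands, every element of $1+J^2$ is therefore a product of elements $1+ab$ with $a,b\in J$. This proves \eqref{it:square}.

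For \eqref{it:sandwich}, note that $x^2,x^3\in J$. For $m\in J$, three applications of \eqref{eq:swap} give
\[
\rho(1+x^2\cdot mx)=\rho(1+mx^3)=\rho(1+x^3m)=\rho(1+xm\cdot x^2).
\]
In other words,
\begin{equation}\label{eq:sandwich}
\rho(1+xa)=\rho(1+ax)\qquad\text{for all }a\in xJx.
\end{equation}
Now let $a=xmx$ with $m\in J$, and put $t=1+x$. The element
\[
a':=a(1+a)^{-1}=x\,m(1+x^2m)^{-1}\,x
\]
again lies in $xJx$, and
\[
1+ta=(1+xa')(1+a),\qquad 1+at=(1+a)(1+a'x).
\]
By \eqref{eq:sandwich}, and since $\rho(1+J)$ is abelian, $\rho(1+ta)=\rho(1+at)$. As $1+ta=t(1+at)t^{-1}$, this says that $\rho(t)$ commutes with $\rho(1+at)$. Finally $at=x(mt)x$ runs through $xJx$ when $m$ runs through $J$.
\end{proof}

\subsection{Proof of the class bound}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
The ring $\n$ is the direct product of its primary components, so we may assume that $|\n|$ is a power of $p$. Let $A$ be an abelian subgroup of index $p$ in $H$. It is normal and contains $H'$. We may assume that $H'$ is not central.\smallskip

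\noindent\underline{Claim:} The set $J:=\{x\in\n\mid\rho(1+x)\in A\}$ is an ideal of index $p$ containing $\n^2$.\smallskip

Refine the chain of powers of $\n$ to a chain of ideals $0=M_0\subset\dots\subset M_s=\n$ in which each step has index $p$. Let $i$ be minimal such that the normal subgroup $L:=\rho(1+M_{i+1})$ is not contained in $A$. The subgroup $W:=\rho(1+M_i)$ lies in $A$ and has index at most $p$ in $L$, so $W=L\cap A$. Since $H=LA$, the quotient $H/L$ is abelian, and hence $H'\leq L\cap A=W$. Thus $W$ is not central, and $C_H(W)=A$.

Lemma \ref{lem:subring} now shows that $J=\n\cap T(M_i)$ is a subring. It has index $p$, because $1+J=\rho^{-1}(A)$. Suppose that $\n^2\not\subseteq J$. Then $\n=J+\n^2$. If $\n=J+\n^k$ for some $k\geq 2$, then $\n^2\subseteq J+\n^{k+1}$, and so $\n=J+\n^{k+1}$. As $\n$ is nilpotent we arrive at $\n=J$, which is false. Hence $\n^2\subseteq J$, and in particular $J$ is an ideal. This proves the claim.\smallskip

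Fix $x\in\n\setminus J$. Then $\n=\Z x+J$ and $H=\langle A,\rho(1+x)\rangle$. So an element of $A$ is central as soon as it commutes with $\rho(1+x)$. By Lemma \ref{lem:central}, the sets $\rho(1+xJx)$ and $\rho(1+J^2)$ are central. So is $\rho(1+\Z x^3)$, since $x^3$ lies in $J$ and commutes with $x$.

Consider a product of three factors, each equal to $x$ or lying in $J$. If the first or the last factor lies in $J$, the product lies in $J\n^2+\n^2J\subseteq J^2$. Therefore
\[
\n^3\subseteq\Z x^3+xJx+J^2 .
\]
The multiplication on $J/J^2$ is zero, so this yields $1+\n^3\subseteq(1+\Z x^3)(1+xJx)(1+J^2)$. Thus $\rho(1+\n^3)$ is central. The third term of the lower central series of $1+\n$ lies in $1+\n^3$, and hence $H$ has class at most $3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:padic}]
We have $V(\Z_pH)=1+I$, where $I$ is the augmentation ideal. Every $u\in1+p^{j+2}I$ is the $p^j$-th power of $\exp(p^{-j}\log u)\in1+I$. So a homomorphism from $1+I$ to a finite $p$-group factors, for large $k$, through the adjoint group of the finite nilpotent ring $I/p^kI$. The group $H/\ZZ(H)$ has class at least $4$ and an abelian subgroup of index $p$. By Theorem \ref{thm:adjoint} it is not a quotient of such an adjoint group.
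\end{proof}

\section{Retractions away from the low components}\label{sec:congruence}

In this section $G$ is a finite $p$-group. We single out a normal subgroup of $V(\Z G)$ on which any retraction is $p$-adically continuous, up to a controlled error.

Let $f\in\Q G$ be the sum of the low idempotents. For a prime $\ell$ put
\[
\Gamma:=\{u\in\SL_1(\Z G)\mid uf=f\},\qquad \Gamma_\ell:=\{u\in\SL_1(\Z_\ell G)\mid uf=f\}.
\]
These groups are normalised by $G$. The trivial representation is low, so $\Gamma\leq V(\Z G)$. We also need two normal subgroups of $G$:
\begin{equation}\label{eq:KD}
K:=G\cap\Gamma=G\cap\Gamma_p\qquad\text{and}\qquad D:=C_G(K).
\end{equation}

\begin{proposition}\label{prop:congruence}
Let $r\colon V(\Z G)\to G$ be a retraction. Then there is a homomorphism $\bar r\colon\Gamma_p\to G/D$ such that
\begin{enumerate}
\item\label{it:restrict} $\bar r(k)=kD$ for all $k\in K$,
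\item\label{it:equivariant} if $u\in\Gamma_p$ commutes with $g\in G$, then $\bar r(u)$ commutes with $gD$.
\end{enumerate}
\end{proposition}

\subsection{Background on the congruence kernel}\label{sec:background}

Let $\mathbf G$ be a semisimple algebraic $\Q$-group. The arithmetic subgroups and the congruence subgroups each define a topology on $\mathbf G(\Q)$. The first completion maps onto the second, and the kernel of this map is the \emph{congruence kernel}. We need the following two classical results.

\begin{theorem}\label{thm:classical}
Let $\Delta$ be a finite-dimensional division $\Q$-algebra, let $n\geq3$, and let $\mathbf G$ be the $\Q$-group of elements of $\Ma_n(\Delta)$ of reduced norm $1$ over the centre.
\begin{enumerate}
\item The group $\mathbf G(\Q)$ is dense in the group of finite adelic points of $\mathbf G$.
\item The congruence kernel is central in the arithmetic completion of $\mathbf G(\Q)$.
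\end{enumerate}
\end{theorem}

The first part is strong approximation \cite[Theorem 7.12]{PR}. The second is due to Bass, Milnor and Serre \cite{BMS} when $\Delta$ is a field, which is the only case needed for odd $p$. For general $\Delta$ see Raghunathan \cite{Rag} and Bak--Rehmann \cite{BR}.

To recognise the low components we use a theorem of Roquette \cite[Corollary 10.14]{Isaacs}: the Schur index over $\Q$ of an irreducible character of a $p$-group is $1$ if $p$ is odd, and is at most $2$ if $p=2$. The degree of a character belonging to $e$ is $n_e$ times its Schur index, and it is a power of $p$. This gives the following.

\begin{lemma}\label{lem:low}
Let $\chi$ be an irreducible complex character of $G$ belonging to a low component. Then $\chi(1)=1$ if $p$ is odd, and $\chi(1)$ divides $4$ if $p=2$. In particular, $G'\leq K$ if $p$ is odd.
\end{lemma}

\subsection{Passing to the $p$-adic completion}

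\begin{proof}[Proof of Proposition \ref{prop:congruence}]
Let $\mathbf G$ be the product of the groups from Theorem \ref{thm:classical} attached to the components of \eqref{eq:WA} which are not low. Then $\prod_\ell\Gamma_\ell$ is a compact open subgroup of the finite adelic points of $\mathbf G$, and its intersection with $\mathbf G(\Q)$ is $\Gamma$. Both completions of $\mathbf G(\Q)$ are the products of the completions of the factors. So Theorem \ref{thm:classical} yields an exact sequence of profinite groups
\[
1\longrightarrow C\longrightarrow\widehat\Gamma\longrightarrow\prod_\ell\Gamma_\ell\longrightarrow1,
\]
where $\widehat\Gamma$ is the profinite completion of $\Gamma$ and $C$ is central.

The restriction of $r$ to $\Gamma$ extends to a continuous homomorphism $\hat r\colon\widehat\Gamma\to G$. The group $\hat r(C)$ commutes with $r(K)=K$, so it lies in $D$. We obtain a continuous homomorphism $\prod_\ell\Gamma_\ell\to G/D$.

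Let $\ell\neq p$. Since $\ell$ does not divide $|G|$, the ring $\Z_\ell G$ is a product of full matrix rings over discrete valuation rings \cite[Section 41]{Reiner}. Hence $\Gamma_\ell$ is a finite product of groups $\SL_m(\mathcal O)$ with $m\geq3$ and $\mathcal O$ a discrete valuation ring. Such a group is perfect, so its image in the $p$-group $G/D$ is trivial. By continuity the same holds for $\prod_{\ell\neq p}\Gamma_\ell$.

We are left with a continuous homomorphism $\bar r\colon\Gamma_p\to G/D$ such that $\bar r(u)=r(u)D$ for all $u\in\Gamma$. This gives \eqref{it:restrict}. For $g\in G$, the identity $\bar r(gug^{-1})=g\,\bar r(u)\,g^{-1}$ holds for $u\in\Gamma$, because $r(g)=g$. As $\Gamma$ is dense in $\Gamma_p$, it holds for all $u\in\Gamma_p$. This gives \eqref{it:equivariant}.
\end{proof}

\section{From integral to $p$-adic units through commuting conjugates}\label{sec:transfer}

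Let $G$ and $H$ be finite $p$-groups, and let $K$ and $D$ be the subgroups of $G$ defined in \eqref{eq:KD}. We now describe a configuration in $G$ which turns the homomorphism $\bar r$ into one defined on all of $V(\Z_pH)$.

\begin{definition}\label{def:frame}
An \emph{$H$-frame} in $G$ consists of four embeddings $H\to G$, written $h\mapsto h_i$ for $0\leq i\leq3$ and with images $H_i$, and a subset $Y\subseteq G$ centralising each $H_i$, such that the following hold.
\begin{enumerate}[(F1)]
\item The four embeddings are conjugate in $G$, and $[H_i,H_j]=1$ for $i\neq j$.
\item $h_ie=h_je$ for every low idempotent $e$ of $\Q G$, every $h\in H$ and all $i,j$.
\item The subgroup $L:=\{g\in G\mid[g,y]\in D\text{ for all }y\in Y\}$ admits a homomorphism $\lambda\colon L\to H$ with $\lambda(h_0)=h$ and $\lambda(h_1)=1$ for all $h\in H$.
\end{enumerate}
\end{definition}

Note that $L$ contains $D$ and all the $H_i$, and that $L/D$ is the centraliser of the image of $Y$ in $G/D$.

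\begin{theorem}\label{thm:transfer}
Suppose that $G$ contains an $H$-frame and has a normal complement in $V(\Z G)$. Then the projection $H\to H/\ZZ(H)$ extends to a homomorphism $V(\Z_pH)\to H/\ZZ(H)$.
\end{theorem}

Extend the four embeddings linearly to ring homomorphisms $\Z_pH\to\Z_pG$, written $u\mapsto u_i$. By (F1), $u_i$ commutes with $v_j$ whenever $i\neq j$.

\begin{lemma}\label{lem:cancel}
Assume \textup{(F1)} and \textup{(F2)}. Then $u_iu_j^{-1}\in\Gamma_p$ for all $u\in V(\Z_pH)$ and all $i,j$. In particular, $h_ih_j^{-1}\in K$ for all $h\in H$.
\end{lemma}

\begin{proof}
By (F1) the units $u_i$ and $u_j$ are conjugate, so they have the same reduced norm in every component. By (F2) and linearity, $u_if=u_jf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Write $\bar H=H/\ZZ(H)$ and let $\bar r$ be given by Proposition \ref{prop:congruence}. Let $E\leq\Gamma_p$ be generated by the elements $u_iu_j^{-1}$ of Lemma \ref{lem:cancel}. They all commute with $Y$, and therefore $\bar r(E)\leq L/D$.

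The group $D$ centralises $h_0h_1^{-1}\in K$, and $\lambda(h_0h_1^{-1})=h$. Hence $\lambda(D)\leq\ZZ(H)$, and $\lambda$ induces a homomorphism $\bar\lambda\colon L/D\to\bar H$. Put
\[
\sigma:=\bar\lambda\circ\bar r\colon E\to\bar H\qquad\text{and}\qquad\rho(u):=\sigma(u_0u_1^{-1})\quad\text{for }u\in V(\Z_pH).
\]
By Proposition \ref{prop:congruence}\eqref{it:restrict}, $\rho(h)=h\ZZ(H)$ for $h\in H$. It remains to show that $\rho$ is multiplicative.

Let $u,v\in V(\Z_pH)$. The element $u_1u_2^{-1}$ commutes with $H_0$. By Proposition \ref{prop:congruence}\eqref{it:equivariant}, its image under $\sigma$ commutes with $\bar\lambda(H_0D/D)=\bar H$. Since
\begin{equation}\label{eq:commutator}
[u,v]_1=[u_1u_2^{-1},\,v_1v_3^{-1}],
\end{equation}
the element $[u,v]_1$ lies in $E$ and $\sigma([u,v]_1)=1$. Now apply $\sigma$ to the identity
\[
(u_0u_1^{-1})(v_0v_1^{-1})=(uv)_0\,(uv)_1^{-1}\,[u,v]_1 .
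\]
This gives $\rho(u)\rho(v)=\rho(uv)$.
\end{proof}

Combining Theorem \ref{thm:transfer} with Corollary \ref{cor:padic}, we obtain the criterion used in the next section.

\begin{corollary}\label{cor:criterion}
Let $H$ be a finite $p$-group of class at least $5$ with an abelian subgroup of index $p$. A finite $p$-group $G$ which contains an $H$-frame has no normal complement in $V(\Z G)$.
\end{corollary}

\section{Applications: $p$-groups without a normal complement}\label{sec:examples}

It remains to construct frames. We do so in two ways, the first keeping the derived length small and the second the nilpotency class.

\subsection{Wreath products}

\begin{theorem}\label{thm:wreath}
Let $H$ be a finite $p$-group of class at least $5$ with an abelian subgroup of index $p$. Let $q\geq5$ be a power of $p$, with $q\geq16$ if $p=2$. Then $G=H\wr C_q$ has derived length $3$ and has no normal complement in $V(\Z G)$.
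\end{theorem}

\begin{remark}
For $p=2$ the group $G$ maps onto $D_8$, so $\Ma_2(\Q)$ is a component of $\Q G$. By \cite[Section 6.2]{CJT} the congruence kernel of $\Z G$ is then very large. This is the reason for working with $\Gamma$ instead of $\SL_1(\Z G)$. The longer cycle for $p=2$ serves to hide the frame from the low components.
\end{remark}

\begin{lemma}\label{lem:wreathframe}
Let $H$ be any non-abelian finite $p$-group and let $q$ be as in Theorem \ref{thm:wreath}. Then $G=H\wr C_q$ contains an $H$-frame.
\end{lemma}

\begin{proof}
Let $B=H^q$ be the base group, with coordinates indexed by $\Z/q\Z$. Put $d=1$ if $p$ is odd and $d=4$ if $p=2$. The coordinates $0,d,2d,3d$ are distinct, and there is at least one other. Let $h_i$ be the copy of $h$ in coordinate $id$, and let $Y$ be the copy of $H$ in one of the other coordinates. Then $Y$ centralises each $H_i$, and (F1) holds.

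For (F2) we must show that $h_ih_j^{-1}\in\ker\chi$ whenever $\chi$ belongs to a low component. If $p$ is odd, $\chi$ is linear by Lemma \ref{lem:low}, and this follows from (F1). Let $p=2$, so that $\chi(1)$ divides $4$. By Clifford's theorem, the irreducible constituents of $\chi|_B$ form one $C_q$-orbit, whose length divides $4$. Thus every constituent $\theta=\bigotimes_k\theta_k$ satisfies $\theta_{k+4}=\theta_k$ for all $k$. If some $\theta_k$ were not linear, then $\theta(1)\geq2^{q/4}\geq16$, which is impossible. So all $\theta_k$ are linear, and $\theta(h_ih_j^{-1})=\theta_0(h)\theta_0(h)^{-1}=1$. This proves (F2).

For (F3) we first locate $D$. By Lemma \ref{lem:cancel} and \eqref{eq:commutator}, the group $K$ contains all $h_ih_j^{-1}$ and the non-trivial group $H_1'$. An element outside $B$ moves every coordinate, so it does not centralise $H_1'$. Hence $D\leq B$. As $K$ is normal in $G$, the group $K\cap B$ projects onto every coordinate of $B$, and so $D\leq\ZZ(B)$.

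Now let $g\in G\setminus B$ and $y\in Y\setminus\ZZ(Y)$. The $Y$-coordinate of $[g,y]$ is $y^{-1}$, so $[g,y]\notin\ZZ(B)$. Therefore $L\leq B$, and we take for $\lambda$ the projection onto coordinate $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
The base group is metabelian and contains $G'$, while $G''\geq H_1'\neq1$ by \eqref{eq:commutator}. So $G$ has derived length $3$. The second assertion follows from Lemma \ref{lem:wreathframe} and Corollary \ref{cor:criterion}.
\end{proof}

\begin{corollary}\label{cor:sylow}
Let $p\geq5$ and let $G$ be a Sylow $p$-subgroup of $\Sym(n)$. Then $G$ has a normal complement in $V(\Z G)$ if and only if $n<p^3$.
\end{corollary}

\begin{proof}
Let $P_k$ be the $k$-fold iterated wreath product of $C_p$. The group $G$ is a direct product of groups $P_k$, with multiplicities given by the base $p$ digits of $n$. If $n<p^3$, then $G$ is metabelian of odd order and \cite{CSW} applies.

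If $n\geq p^3$, some $P_k$ with $k\geq3$ is a direct factor of $G$, and hence $P_3$ is a retract of $G$. A retraction $V(\Z G)\to G$ would then give a retraction $V(\Z P_3)\hookrightarrow V(\Z G)\to G\to P_3$. But $P_3=(C_p\wr C_p)\wr C_p$, and $C_p\wr C_p$ has class $p$ and an abelian subgroup of index $p$. This contradicts Theorem \ref{thm:wreath}.
\end{proof}

\subsection{Unitriangular groups of bounded degree}

\begin{theorem}\label{thm:bounded}
There is an integer $N$ such that, for every prime $p$, the group $\GL_N(\F_p)$ contains a $p$-group $G$ with no normal complement in $V(\Z G)$.
\end{theorem}

The cycle of length $q$ will be replaced by a unipotent matrix of size $7$. To obtain (F3) we realise the product of the $H_i$ as the stabiliser of a vector, using Chevalley's classical construction.

\begin{proof}
By Theorem \ref{thm:wreath} we may discard finitely many primes, so let $p\geq5$. Let $t\in\GL_5(\F_p)$ be the unipotent upper triangular Jordan block, which has order $p$, and put
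\[
H=\left\{\begin{pmatrix}t^a&b\\0&1\end{pmatrix}\;\middle|\;a\in\F_p,\ b\in\F_p^5\right\}\leq\GL_6(\F_p).
\]
This group has class $5$ and an abelian subgroup of index $p$. The entries of $t^a$ on and above the diagonal are the $\binom ak$ with $0\leq k\leq4$, and $a$ is one of them. So $H$ is the zero set in $\Ma_6(\F_p)$ of polynomials of degree at most $4$.\smallskip

\noindent\emph{Step 1: four commuting conjugates.} Let $F\subseteq\F_p[s]$ be the space of polynomials of degree at most $6$, and let $\omega(s)=\prod_{k=1}^3(1-s^2/k^2)\in F$. Define $c,\pi_0,\dots,\pi_3\in\End(F)$ by
\[
(c\varphi)(s)=\varphi(s-1),\qquad(\pi_i\varphi)(s)=\varphi(i)\,\omega(s-i).
\]
Then $c^p=1$ and $\pi_i=c^i\pi_0c^{-i}$. Since $\omega(0)=1$ and $\omega$ vanishes at $\pm1,\pm2,\pm3$, the $\pi_i$ are non-zero orthogonal idempotents. Let $\mathfrak u\subseteq\Ma_6(\F_p)$ be the ring of strictly upper triangular matrices. Inside $\Ma_6(\F_p)\otimes\End(F)=\Ma_{42}(\F_p)$, consider the $p$-group
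\[
P=\big(1+\mathfrak u\otimes\End(F)\big)\rtimes\langle1\otimes c\rangle
\]
and its elements $h_i=1+(h-1)\otimes\pi_i$, for $h\in H$. The maps $h\mapsto h_i$ are embeddings satisfying (F1), and $B:=H_0H_1H_2H_3$ is the direct product of the $H_i$.

For every $\alpha\in\End(F)$ the group $P'$ contains $[1+e_{12}\otimes\alpha,\,1+e_{23}\otimes1]=1+e_{13}\otimes\alpha$, where the $e_{ij}$ are the matrix units. Taking $\alpha$ outside the span of the $\pi_i$, we see that $P'\not\leq B$.\smallskip

\noindent\emph{Step 2: a vector with stabiliser $B$.} The set $B$ is the image of $H^4\subseteq\Ma_6(\F_p)^4$ under an injective affine map. Hence it is the zero set in $\Ma_{42}(\F_p)$ of polynomials of degree at most $4$. Let $\mathcal P$ be the space of all polynomial functions of degree at most $4$ on $\Ma_{42}(\F_p)$, with $P$ acting by $(g\phi)(z)=\phi(zg)$. Let $\mathcal I\subseteq\mathcal P$ be the subspace of functions vanishing on $B$. The group $B$ preserves $\mathcal I$. Conversely, if $g\in P$ preserves $\mathcal I$, then $\phi(g)=(g\phi)(1)=0$ for all $\phi\in\mathcal I$, and so $g\in B$.

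Put $m=\dim\mathcal I$ and $X=\bigwedge^m\mathcal P$, and let $v$ span the line $\bigwedge^m\mathcal I$. The stabiliser of this line in $P$ is $B$. A $p$-group acts trivially on a line over $\F_p$, so the stabiliser of $v$ is $B$ as well.\smallskip

\noindent\emph{Step 3: the frame.} Define
\[
G=\big(X\oplus(X\otimes X)\big)\rtimes P,\qquad y=(v,v\otimes v),\qquad Y=\{y\}.
\]
The element $y$ centralises $B$. Condition (F1) holds by Step 1, and it implies (F2) by Lemma \ref{lem:low}, as $p$ is odd.

Let $g\in P$ be the image of an element of $L$. Then $gy-y$ lies in $D$. By Lemma \ref{lem:low} we have $P'\leq K$, so $gy-y$ is fixed by $P'$. With $w=gv-v$,
\[
gy-y=(w,\ v\otimes w+w\otimes v+w\otimes w).
\]
Choose $k\in P'\setminus B$ and put $v'=kv-v$, which is non-zero by Step 2. The first coordinate gives $kw=w$. The second then gives $v'\otimes w+w\otimes v'=0$. Thus $2v'w=0$ in the symmetric algebra of $X$, which is a domain of odd characteristic. Hence $w=0$, and $g\in B$. So the projection $G\to P$ maps $L$ into $B$. Composing it with the projection $B\to H_0\cong H$ gives the map $\lambda$ required in (F3).

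By Corollary \ref{cor:criterion}, $G$ has no normal complement in $V(\Z G)$. Finally, the affine action of $G$ on $X\oplus(X\otimes X)$ and the inclusion $P\leq\GL_{42}(\F_p)$ together give a faithful representation of $G$ of degree $43+\dim X+(\dim X)^2$. Since $\dim X\leq2^{\dim\mathcal P}$, this degree is bounded independently of $p$.
\end{proof}

\subsection{Two remaining questions}

For $p=2$ we do not know whether derived length $3$ is the least possible. By \eqref{eq:commutator}, a metabelian group contains no frame of a non-abelian group, so our method cannot decide the following.

\begin{question}
Does every finite metabelian $2$-group $G$ have a normal complement in $V(\Z G)$?
\end{question}

The value of $N$ given by the proof of Theorem \ref{thm:bounded} is very large. In the other direction, groups of class at most $3$ are metabelian, so for odd $p$ they have a normal complement by \cite{CSW}.

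\begin{question}
For large $p$, what is the least class of a $p$-group $G$ with no normal complement in $V(\Z G)$?
\end{question}

\end{document}
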